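\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,booktabs}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Pplus}{\mathcal P_+}
\newcommand{\Pbar}{\overline{\mathcal P}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\N}{\mathcal N}
\newcommand{\W}{\mathcal W_\lambda}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lip}{Lip}
\allowdisplaybreaks[1]
\title[Sharp curvature asymptotics in Wasserstein--Fisher geometry]{Sharp Curvature Asymptotics and Lipschitz Stability\\in Discrete Wasserstein--Fisher Geometry}
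\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We equip the probability simplex of a finite reversible Markov chain with logarithmic-mean transport and a Fisher reaction of strength $\lambda>0$. For the uniform reference law, R.~Zhang and N.~Zhang showed that the entropic curvature $\kappa_\lambda$ is finite exactly when the graph diameter $D$ is at most two. We prove a sharp quantitative form of this criterion for all reversible chains and all diameters. The entropy flow $S_t$ is always globally Lipschitz, and $\log\Lip(S_t)=\frac\lambda2(D-2)_+t\log(1/t)+O(t)$ as $t\downarrow0$. For $D\le2$ and $\lambda\to\infty$,
\[
 \kappa_\lambda=-\tfrac\lambda2\bigl[D\log\lambda+\log\log\lambda-\log p_*-3+o(1)\bigr],
\]
where $p_*$ is the least total weight of the shortest paths between two diametral vertices. For $D\ge3$ we obtain an expansion of the same precision for $\Lip(S_t)$. We also show that the Hessian bound is equivalent to geodesic convexity on the closed simplex. The main tool is a two-step Hardy inequality with an asymptotically optimal constant.
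\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

A reversible Markov chain on a finite set is the gradient flow of the relative entropy for a transport metric built from the logarithmic mean \cite{Maas,Mielke}. The best lower bound for the entropy Hessian in that metric is the entropic curvature \cite{EM}, and it is always finite \cite{Mielke}. Zhang and Zhang \cite{ZZ} found that a Fisher reaction changes this picture. For the uniform reference law and any positive reaction strength, the curvature is finite if the graph has diameter at most two, and equals $-\infty$ otherwise.

Their finite bound comes from a compactness argument, so its size is not known. On the other side of the threshold, the value $-\infty$ gives no information about the stability of the flow in the metric. This paper treats both questions through one quantity, the Lipschitz constant of the flow. We determine its short-time behavior for every diameter, with exact constants when the reaction is strong.

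\subsection{The model}
Let $V$ be a finite set with at least two elements. Let $Q=(q_{ij})$, with $q_{ii}=0$, be the matrix of jump rates of an irreducible chain that is reversible for a probability $\pi$. Put
\[
 w_{ij}=\pi_iq_{ij}=w_{ji},\quad d_i=\sum_jq_{ij},\quad d=\max_id_i,\quad
 q_*=\min_{q_{ij}>0}q_{ij},\quad\Delta=Q-\diag(d_i).
\]
The pairs with $q_{ij}>0$ form the edge set $E$ of a connected graph. We denote its combinatorial diameter by $D$ and define
\begin{equation}\label{eq:pstar}
 p_*=\min_{\dist(u,y)=D}(Q^D)_{uy}.
\end{equation}
The entry $(Q^D)_{uy}$ is the sum, over the shortest paths from $u$ to $y$, of the products of the rates along the path.

Let $\Pbar$ be the set of probabilities on $V$, and $\Pplus$ the subset of strictly positive ones. Products and functions of vectors are taken coordinatewise. For $\rho\in\Pplus$ write
\[
 f=\rho/\pi,\qquad H(\rho)=\sum_i\rho_i\log f_i,\qquad g=e^{-H(\rho)}f,\qquad\ell=\log g.
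\]
With the logarithmic mean $\theta(a,b)=\int_0^1a^sb^{1-s}\dd s$ and $\lambda\ge0$, the Onsager operator is
\[
 K_\lambda(\rho)=\sum_{\{i,j\}\in E}w_{ij}\theta(f_i,f_j)(e_i-e_j)(e_i-e_j)^T+\lambda(\diag\rho-\rho\rho^T).
\]
Its inverse on $\one^\perp$ is a Riemannian metric on $\Pplus$, with norm $|\cdot|_\rho$ and distance $\W$. The model of \cite{ZZ} is the case of uniform $\pi$, with $q_{ij}$ as the edge weights. For a potential $\phi\in\R^V$ set
\begin{gather*}
 \A(\rho,\phi)=\phi^TK_\lambda\phi,\qquad\B(\rho,\phi)=\Hess H(\rho)[K_\lambda\phi,K_\lambda\phi],\\
 \kappa_\lambda(\rho)=\min_{\phi\notin\R\one}\frac{\B(\rho,\phi)}{\A(\rho,\phi)},\qquad
 \kappa_\lambda=\inf_{\rho\in\Pplus}\kappa_\lambda(\rho).
\end{gather*}
The gradient flow of $H$ is
\begin{equation}\label{eq:flow}
 \dot f=\Delta f-\lambda f\ell.
\end{equation}
Let $S_t$ be its solution map on $\Pplus$, and $\Lip(S_t)$ the Lipschitz constant of $S_t$ for $\W$. Curvature is the infinitesimal form of this constant (Lemma~\ref{lem:lip}):
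\begin{equation}\label{eq:kappa-lip}
 -\kappa_\lambda=\lim_{t\downarrow0}\frac1t\log\Lip(S_t)\in(-\infty,+\infty].
\end{equation}

\subsection{Sharp asymptotics for every diameter}
In view of \eqref{eq:kappa-lip}, the global criterion of \cite[Theorem~1.1]{ZZ} says that $\log\Lip(S_t)=O(t)$ precisely when $D\le2$. Our main theorem identifies the terms behind this statement.

\begin{theorem}[Quantitative diameter law]\label{thm:main}
The following hold for every finite irreducible reversible chain.
\begin{enumerate}
\item For each $\lambda>0$, as $t\downarrow0$,
\[
 \log\Lip(S_t)=\frac\lambda2\,(D-2)_+\,t\log\frac1t+O_\lambda(t).
\]
\item If $D\le2$, then as $\lambda\to\infty$,
\[
 \kappa_\lambda=-\frac\lambda2\left[\log\frac{\lambda^D\log\lambda}{p_*}-3+O\!\left(\frac{\log\log\lambda}{\log\lambda}\right)\right].
\]
\item If $D\ge3$, then for each sufficiently large $\lambda$ there is $t_\lambda>0$ such that, for $0<t\le t_\lambda$,
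\[
 \frac1t\log\Lip(S_t)=\frac\lambda2\left[\log\frac{(D-1)!\,\lambda^2\log\lambda}{p_*\,t^{D-2}}-3+O\!\left(\frac{\log\log\lambda}{\log\lambda}\right)\right].
\]
\end{enumerate}
The implied constants in \textup{(2)} and \textup{(3)} depend only on the chain.
\end{theorem}

At $D=2$ the formula in (3) reduces to the formula in (2). In both, the chain enters the main terms only through $D$ and $p_*$.

\subsection{Boundary states and the closed simplex}
The local part of the criterion in \cite{ZZ} also has a quantitative form. Define the two-step density
\[
 m(\rho)=\min_{u\in V}\ \max_{\dist(u,y)\le2}g_y.
\]

\begin{theorem}[Pointwise two-step bound]\label{thm:pointwise}
There is a constant $C$, depending only on $d$ and $q_*$, such that
\begin{equation}\label{eq:pointwise}
 \kappa_\lambda(\rho)\ge-\frac\lambda2\log\frac{(2+\lambda)^2\log(2+\lambda)}{m(\rho)}-C(1+\lambda)
 \qquad(\lambda\ge0,\ \rho\in\Pplus).
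\end{equation}
If $\lambda>0$ and some vertex has distance at least three from the support of $\rho^*\in\Pbar$, then there is a sequence $\rho\to\rho^*$ along which $m(\rho)\to0$ and $\kappa_\lambda(\rho)=\frac\lambda2\log m(\rho)+O_\lambda(1)$.
\end{theorem}

The function $m$ extends continuously to $\Pbar$. It is positive at $\rho^*$ exactly when every vertex lies within two steps of $\supp\rho^*$, and it is at least one everywhere when $D\le2$. Thus Theorem~\ref{thm:pointwise} contains both parts of \cite[Theorem~1.1]{ZZ} and extends them to every reversible reference law.

\begin{theorem}[Metric completion]\label{thm:completion}
Let $\lambda>0$, and let $\gamma$ be the spectral gap of $-\Delta$. The completion of $(\Pplus,\W)$ is $\Pbar$ with its usual topology, and it is a geodesic space. For every diameter, $S_t$ extends to a continuous semigroup on $\Pbar$ with
\begin{equation}\label{eq:longtime}
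 e^{-(\gamma+\lambda)t}\le\Lip(S_t)\le C_\lambda e^{-(\gamma+\lambda)t}\qquad(t\ge0).
\end{equation}
Moreover, for $\kappa\in\R$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\kappa_\lambda\ge\kappa$;
\item[(b)] for all $\rho,\rho'\in\Pbar$ and $t\ge0$,
\[
 \frac12\frac{\mathrm d^+}{\mathrm dt}\W^2(S_t\rho,\rho')+\frac\kappa2\W^2(S_t\rho,\rho')\le H(\rho')-H(S_t\rho);
\]
\item[(c)] $H$ is $\kappa$-convex along every constant-speed geodesic of $(\Pbar,\W)$.
\end{enumerate}
\end{theorem}

\subsection{Relation to earlier work}
The closest work is \cite{ZZ}. It names the best finite lower bound, nonuniform reference laws, and the metric completion as open questions. We answer the first asymptotically in $\lambda$ and the other two in full. Several ingredients come from that paper: the expansion of the Hessian in powers of $\lambda$, the idea of keeping the positive inflow form and using it over two successive edges, and test potentials supported at one vertex. The concavity estimate in Lemma~\ref{lem:errors} is also taken from \cite{ZZ}, where it is related to work of Kamtue, Liu, M\"unch, and Peyerimhoff \cite{KLMP}. What we add is an oriented form of the Hessian, absorption estimates with asymptotically optimal constants, and their integration along the flow.

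The passage from Hessian bounds to metric statements uses the Eulerian calculus of Otto and Westdickenberg \cite{OW} and Daneri and Savar\'e \cite{DS}; see Liero and Mielke \cite{LM} for general Onsager operators. For $\lambda=0$ the equivalence in Theorem~\ref{thm:completion} is due to Erbar and Maas \cite[Theorem~4.5]{EM}, and we follow their route. The power of $t$ and the path weight in Theorem~\ref{thm:main} reflect the short-time asymptotics of graph heat kernels \cite{KLMST,St}.

In continuous space, the Boltzmann entropy is not semiconvex for the Hellinger--Kantorovich distance \cite{LMS}. Evolution variational inequalities for semiconvex energies in that geometry are proved in \cite{LaM}, and entropy decay without convexity in \cite{MZ}. For the discrete model, \cite{ZZ} proves contraction in Hilbert's projective metric. Since that metric is infinite between a boundary point and an interior point, such a contraction does not control $\Lip(S_t)$.

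\subsection{Proof strategy and scope}
Section~\ref{sec:hessian} orients every edge toward its endpoint of smaller density. In the resulting formula, each logarithm is attached to a single vertex. Section~\ref{sec:threshold} compares these logarithms with a free threshold $\beta$. The cost is a weighted sum of squares of the potential, which Section~\ref{sec:hardy} bounds by the inflow through a Hardy inequality. Section~\ref{sec:tests} constructs matching test states. For $D\ge3$, the flow makes $m(\rho_s)$ at least of order $s^{D-2}$, so the curvature bound is integrable in time. Section~\ref{sec:dynamic} carries this out, and Section~\ref{sec:completion} treats the closed simplex.

We do not compute $\kappa_\lambda$ exactly at a given finite $\lambda$. In Sections~\ref{sec:threshold} and~\ref{sec:hardy}, constants $C$ depend only on $d$ and $q_*$. Elsewhere they may depend on the chain. A subscript $\lambda$ allows further dependence on $\lambda$. No constant depends on time, on the potential, or on the varying state.

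\section{The linearized flow and an oriented Hessian formula}\label{sec:hessian}

\subsection{Positivity along the flow}
Since $\sum_i\rho_i\ell_i=0$ and $H\ge0$, every state satisfies
\begin{equation}\label{eq:g-basic}
 1\le\max_ig_i\le1/\pi_{\min},\qquad\|\ell\|_\infty\le\osc\ell.
\end{equation}

\begin{lemma}[Instantaneous spreading]\label{lem:flow}
Solutions of \eqref{eq:flow} starting in $\Pplus$ are global, and $\osc\ell(s)$ decays at least at exponential rate $\lambda$. Put $\Lambda=d+\lambda\log(1/\pi_{\min})$, and let $y$ maximize $g(0)$. Then each $\ell_u(s)+\Lambda s$ is nondecreasing, and
\begin{equation}\label{eq:spread}
 g(s)\ge e^{-\Lambda s}\frac{s^k}{k!}Q^ke_y\qquad(s\ge0,\ k=0,1,\dots).
\end{equation}
In particular, $\|\ell(s)\|_\infty\le C_\lambda+D\log(1/s)$ for $0<s\le1$.
\end{lemma}
\begin{proof}
We have $\dot\ell_i=\sum_jq_{ij}(e^{\ell_j-\ell_i}-1)-\lambda\ell_i-\dot H$. The sum is nonpositive at a maximum of $\ell$ and nonnegative at a minimum. As in \cite{ZZ}, this gives $\frac{\mathrm d^+}{\mathrm ds}\osc\ell\le-\lambda\osc\ell$. The solution therefore stays in a compact subset of $\Pplus$.

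By \eqref{eq:g-basic} and $\dot H\le0$,
\[
 \dot g=\Delta g-\lambda g\ell-\dot Hg\ge Qg-\Lambda g.
\]
This proves the monotonicity, and also $g(s)\ge e^{-\Lambda s}e^{sQ}g(0)$. Since $g(0)\ge e_y$, we obtain \eqref{eq:spread}. For the last claim, take $k=\dist(u,y)$ at each vertex $u$.
\end{proof}

\subsection{Transport of potentials}
Write \eqref{eq:flow} as $\dot\rho=-F(\rho)$. Primes on $F$, $H$, $K_\lambda$, $S_t$ denote derivatives along the simplex, and $\theta_1,\theta_2$ are the partial derivatives of $\theta$. For a potential $\phi$ put
\[
 \psi=\phi-(\rho^T\phi)\one,\qquad\chi=-\Delta\psi+\lambda(\ell+1)\psi.
\]
Let $\sigma=\pi\xi\in\one^\perp$. Using $H'[\sigma]=\sigma^T\ell$ and reversibility, we find
\begin{align}
 \phi^TF'[\sigma]&=\sigma^T\chi,\label{eq:Fprime}\\
 \phi^TK_\lambda'[\sigma]\phi&=\sum_{\{i,j\}\in E}w_{ij}\bigl[\theta_1(f_i,f_j)\xi_i+\theta_2(f_i,f_j)\xi_j\bigr](\psi_i-\psi_j)^2+\lambda\sum_i\sigma_i\psi_i^2.\label{eq:Kprime}
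\end{align}
A tangent vector carried by the flow solves $\dot\sigma=-F'[\sigma]$. As for any gradient flow, its squared norm has derivative $-2\Hess H[\sigma,\sigma]$. Differentiating $\sigma^TK_\lambda^{-1}\sigma$ directly and comparing gives
\begin{equation}\label{eq:B-general}
 \B(\rho,\phi)=\phi^TF'[K_\lambda\phi]-\tfrac12\phi^TK_\lambda'[F]\phi.
\end{equation}

\begin{lemma}[Norm of the linearized flow]\label{lem:lip}
Let $\rho_s=S_s\rho$. Every solution of $\dot\phi_s=\chi_s$ satisfies $\frac{\mathrm d}{\mathrm ds}\A(\rho_s,\phi_s)=2\B(\rho_s,\phi_s)$. Taking the supremum over nonconstant solutions,
\begin{equation}\label{eq:norm}
 \|S_t'(\rho)\|^2=\sup\frac{\A(\rho_0,\phi_0)}{\A(\rho_t,\phi_t)}\le\exp\left(-2\int_0^t\kappa_\lambda(\rho_s)\dd s\right).
\end{equation}
Moreover, \eqref{eq:kappa-lip} holds, $\|S_t'(\pi)\|=e^{-(\gamma+\lambda)t}$, and $\kappa_\lambda(\pi)=\gamma+\lambda$.
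\end{lemma}
\begin{proof}
The derivative of $\A$ follows from \eqref{eq:Fprime} and \eqref{eq:B-general}. By \eqref{eq:Fprime}, the pairing $\phi_s^T\sigma_s$ is constant for every transported tangent vector $\sigma_s$. Hence $\phi_t\mapsto\phi_0$ is the adjoint of $S_t'(\rho)$, which proves \eqref{eq:norm}. It also follows that $t^{-1}\log\|S_t'(\rho)\|\to-\kappa_\lambda(\rho)$ for each $\rho$. Since $\W$ is a Riemannian distance, $\Lip(S_t)=\sup_\rho\|S_t'(\rho)\|$, and \eqref{eq:kappa-lip} follows.

At $\rho=\pi$, the centered potentials solve $\dot\psi=(\lambda-\Delta)\psi$, and $\A=\langle\psi,(\lambda-\Delta)\psi\rangle_{L^2(\pi)}$. Diagonalizing $\Delta$ gives the last two claims.
\end{proof}

\subsection{The oriented formula}
Fix $\rho\in\Pplus$. Orient each edge once, writing $i\succ j$, in such a way that $g_i\ge g_j$. Ties may be broken arbitrarily. Inside a sum over oriented edges we abbreviate
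\[
 a=g_i,\qquad b=g_j,\qquad v=\log(a/b)\ge0,\qquad\delta=\psi_i-\psi_j,
\]
and we evaluate $\theta,\theta_1,\theta_2$ at $(a,b)$. With $n=Qg$, define
\begin{gather*}
 X_j=\sum_{i:\,i\succ j}w_{ij}\theta\delta^2,\qquad Y_j=\pi_jg_j\psi_j^2,\\
 I_j^+=\sum_{i:\,i\succ j}w_{ij}\theta_1n_i\delta^2,\qquad I_j^-=\sum_{i:\,i\succ j}w_{ij}\theta_2n_j\delta^2.
\end{gather*}
Omitting the index $j$ means summing over it. Put $I=I^++I^-$; up to normalization, this is the inflow form of \cite{ZZ}. Finally, let $A=e^{-H}\A$ and $B=e^{-H}\B$.

\begin{proposition}[Oriented Hessian]\label{prop:hessian}
We have $A=X+\lambda Y$ and
\begin{equation}\label{eq:hessian}
 2B=I+T+\lambda\sum_{i\succ j}w_{ij}\bigl[2(a-b)\psi_i\delta+b\delta^2\bigr]
 +\lambda\sum_j(\ell_j+3)X_j+\lambda^2\sum_j(\ell_j+2)Y_j,
\end{equation}
where
\[
 T=2\sum_{i,j,k}\pi_iq_{ij}q_{ik}\theta(g_i,g_k)(\psi_i-\psi_j)(\psi_i-\psi_k)
 -\sum_{i\succ j}w_{ij}(d_ia\theta_1+d_jb\theta_2)\delta^2.
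\]
\end{proposition}
\begin{proof}
The formula for $A$ follows from the homogeneity of $\theta$. With $\xi=\Delta g-\lambda g\ell$, equations \eqref{eq:Fprime}--\eqref{eq:B-general} give
\[
 B=\sum_{i\succ j}w_{ij}\theta\delta(\chi_i-\chi_j)+\lambda\sum_i\pi_ig_i\psi_i\chi_i
 +\frac12\sum_{i\succ j}w_{ij}(\theta_1\xi_i+\theta_2\xi_j)\delta^2+\frac\lambda2\sum_i\pi_i\xi_i\psi_i^2.
\]
The terms without $\lambda$ add up to $(I+T)/2$, because $(\Delta g)_i=n_i-d_ig_i$. The coefficient of $\lambda^2$ is $\sum_j(1+\ell_j/2)Y_j$.

For the coefficient of $\lambda$, sum by parts in the second and fourth sums, and use
\[
 \ell_i=\ell_j+v,\qquad v\theta=a-b,\qquad a\theta_1+b\theta_2=\theta,\qquad av\theta_1=a-\theta.
\]
The four sums then contribute to the edge $i\succ j$ the weight $w_{ij}$ times, respectively,
\[
 \theta(\ell_j+1)\delta^2+(a-b)\psi_i\delta,\quad
 (a\psi_i-b\psi_j)\delta,\quad
 -\tfrac12(\theta\ell_j+a-\theta)\delta^2,\quad
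 -\tfrac12(a-b)(\psi_i^2-\psi_j^2).
\]
The second and fourth expressions add up to $\frac12(a+b)\delta^2$. The total is therefore $(a-b)\psi_i\delta+\frac12[b+\theta(\ell_j+3)]\delta^2$, as claimed.
\end{proof}

\section{Scalar estimates and the density threshold}\label{sec:threshold}

\subsection{The logarithmic mean and the error terms}
For $a\ge b>0$ we have $b\le\theta\le a$ and
\[
 \theta_1=\int_0^1se^{-(1-s)v}\dd s=\frac{v-1+e^{-v}}{v^2},\qquad
 \theta_2=\int_0^1(1-s)e^{sv}\dd s=\frac{e^v-1-v}{v^2}.
\]
In particular, $\theta_2$ increases with $v$. We shall use the bounds
\begin{gather}
 \frac1{v+2}\le\theta_1\le\min\Bigl\{\frac12,\frac1v\Bigr\},\qquad
 \theta_2\ge\max\Bigl\{\frac12,\frac v6,\frac{e^{v/2}}8\Bigr\},\label{eq:scalar1}\\
 \theta\ge\frac a{v+2},\qquad b\theta_2\ge\frac\theta{v+2},\qquad\theta^2\le2ab\theta_2.\label{eq:scalar2}
\end{gather}
The lower bound for $\theta_1$ is equivalent to $(2+v)e^{-v}\ge2-v$. The other bounds in \eqref{eq:scalar1} follow from the integrals and the power series of $\theta_2$. In \eqref{eq:scalar2}, the first inequality follows from $\theta\ge a\theta_1$, and the second is equivalent to $e^v\ge1+v+v^2/2$. The third follows from $\theta_1\le\theta_2$ and the familiar identity $\theta_1+\theta_2=\theta^2/(ab)$. Note also that $n_j\ge q_*a$ and $n_i\ge q_*b$ on every edge $i\succ j$.

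\begin{lemma}[Lower-order terms]\label{lem:errors}
Let $Z=\sum_{i\succ j}w_{ij}(a-b)|\psi_i\delta|$. For $0<\varepsilon\le1$,
\[
 |T|+3\lambda Z\le\varepsilon I+C\varepsilon^{-1}(1+\lambda^{2/3})A.
\]
\end{lemma}
\begin{proof}
Put $M_i=\sum_kq_{ik}\theta(g_i,g_k)$. Since $\theta$ is symmetric, concave, and homogeneous, $\theta(a',b')\le a'\theta_1(a,b)+b'\theta_2(a,b)$ for all $a',b'>0$. On an edge $i\succ j$ this gives
\[
 M_i\le\theta_1n_i+d_ia\theta_2,\qquad M_j\le\theta_2n_j+d_jb\theta_1.
\]
Both are at most $(d/q_*)(\theta_1n_i+\theta_2n_j)$. By Cauchy--Schwarz, the first sum in $T$ has absolute value at most $2(2dI/q_*)^{1/2}(2dX)^{1/2}$. The second is at most $dX$.

Next, $(a-b)^2/a\le v\theta$ and $v^2\theta\le va\le6\theta_2n_j/q_*$. Two applications of Cauchy--Schwarz yield
\[
 Z\le(dY)^{1/2}\Bigl(\sum_{i\succ j}w_{ij}v\theta\delta^2\Bigr)^{1/2}\le(dY)^{1/2}(6XI/q_*)^{1/4}.
\]
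Hence $\lambda Z\le C\lambda^{1/2}A^{3/4}I^{1/4}$, and Young's inequality completes the proof.
\end{proof}

\subsection{Removing the logarithms}
Choose a threshold $\beta>0$ and put
\[
 r_j=\log(\beta/g_j),\qquad R_j=\max\{r_j,0\}.
\]
Substituting $\ell_j=\log\beta-r_j$ in \eqref{eq:hessian} and using Lemma~\ref{lem:errors}, we obtain
\begin{equation}\label{eq:base}
\begin{split}
 2B\ge{}&\bigl[\lambda(\log\beta+3)-C\varepsilon^{-1}(1+\lambda^{2/3})\bigr]A+(1-\varepsilon)I+\lambda Z\\
 &-\lambda\sum_jr_jX_j-\lambda^2\sum_j(1+r_j)Y_j.
\end{split}
\end{equation}
The next estimate spends most of $I^-$ on the edge terms in the second line and keeps $I^+$ almost intact. For $L>0$ define
\[
 \N=\sum_j\frac{\pi_j\psi_j^2}{L+R_j}.
\]

\begin{proposition}[Threshold inequality]\label{prop:threshold}
For $\lambda\ge0$, $\beta,L>0$, and $0<\varepsilon\le1/4$,
\begin{equation}\label{eq:threshold}
\begin{split}
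 2B\ge{}&\bigl[\lambda(\log\beta+3)-C\varepsilon^{-1}(1+\lambda^{2/3})\bigr]A\\
 &+(1-\varepsilon)I^++\varepsilon I^--(1+6\varepsilon)(L+3)\lambda^2\beta\,\N.
\end{split}
\end{equation}
\end{proposition}
\begin{proof}
We estimate $\lambda\sum_jR_jX_j$ by splitting $\delta^2\le|\psi_j\delta|+|\psi_i\delta|$. For the first part, Cauchy--Schwarz and the last inequality in \eqref{eq:scalar2} give
\[
 \Bigl(\sum_{i:\,i\succ j}w_{ij}\theta|\delta|\Bigr)^2
 \le\pi_jn_j\sum_{i:\,i\succ j}w_{ij}\frac{\theta^2}a\delta^2\le2\pi_jg_jI_j^-.
\]
The contribution of the vertex $j$ is therefore at most
\[
 \lambda R_j(2I_j^-Y_j)^{1/2}\le(1-2\varepsilon)I_j^-+\bigl(\tfrac12+2\varepsilon\bigr)\lambda^2R_j^2Y_j.
\]
For the second part, use $R_j\le v+R_i$, $v\theta=a-b$, and $\theta\le a$:
\begin{align*}
 \lambda\sum_{i\succ j}w_{ij}R_j\theta|\psi_i\delta|
 &\le\lambda Z+\lambda\Bigl(dX\sum_iR_i^2Y_i\Bigr)^{1/2}\\
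 &\le\lambda Z+\varepsilon\lambda^2\sum_iR_i^2Y_i+\frac d{4\varepsilon}X.
\end{align*}
Insert both bounds in \eqref{eq:base}. Since $g_j=\beta e^{-r_j}$, the remaining negative terms have total size at most
\[
 (1+6\varepsilon)\lambda^2\beta\sum_j\pi_j\Phi(r_j)\psi_j^2,\qquad
 \Phi(r)=e^{-r}\bigl[(1+r)_++\tfrac12r_+^2\bigr].
\]
The exponential series gives $\Phi(r)\le1$ and $r_+\Phi(r)\le3$. Thus $\Phi(r_j)\le(L+3)/(L+R_j)$.
\end{proof}

\section{A two-step Hardy inequality}\label{sec:hardy}

\subsection{The inequality}
Let $\mu\ge\mu_0:=\exp(e^2)$ be a parameter, and put
\[
 L=\log\mu,\qquad\eta=\frac{\log L}L.
\]
We call a pair of numbers $\beta>0$, $P\ge0$ \emph{admissible} at the state $\rho$ if there is $z\in\R^V$ such that, coordinatewise,
\begin{equation}\label{eq:admissible}
 0\le z\le g,\qquad Qz\le\mu^2L^2\beta,\qquad Q^2z+L(n+g)\ge P.
\end{equation}
The last condition asks that every vertex receive enough mass in at most two steps.

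\begin{lemma}[Two-step Hardy inequality]\label{lem:hardy}
There is $C_0=C_0(d,q_*)$ such that, for every admissible pair,
\begin{equation}\label{eq:hardy}
 P\N\le(1+C_0\eta)I^++\frac{C_0}LI^-+C_0L^2Y.
\end{equation}
\end{lemma}
\begin{proof}
\emph{One step.} Let $(u,k)$ be an ordered pair of neighbors. If $g_k\le L^2g_u$, then $g_k\psi_u^2\le L^2g_u\psi_u^2$. Otherwise $k\succ u$ and $\theta_2\ge L/8$ by \eqref{eq:scalar1}, so that
\[
 g_k\psi_u^2\le2g_k\psi_k^2+2g_k\delta^2\le2g_k\psi_k^2+\frac{16}{q_*L}\theta_2n_u\delta^2.
\]
Multiplying by $w_{uk}$ and summing gives
\begin{equation}\label{eq:one-step}
 \sum_u\pi_u(n_u+g_u)\psi_u^2\le C\bigl(L^2Y+L^{-1}I^-\bigr).
\end{equation}

\emph{Two steps.} Put $\nu=Qz\le n$. By \eqref{eq:admissible},
\[
 P\N\le\sum_u\pi_u(n_u+g_u)\psi_u^2+\sum_{u,k}w_{uk}\frac{\nu_k}{L+R_u}\psi_u^2.
\]
In the last sum use $\psi_u^2\le(1+L^{-1})(\psi_u-\psi_k)^2+(1+L)\psi_k^2$. The terms containing $\psi_k^2$ add up to at most $2d\sum_k\pi_kn_k\psi_k^2$, which is controlled by \eqref{eq:one-step}. It remains to compare $\nu_k/(L+R_u)$ with the inflow coefficients of the edge $\{u,k\}$. There are three cases.

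If $u\succ k$, then $\theta_2\ge1/2$, and so $\nu_k/(L+R_u)\le(2/L)\theta_2n_k$.

If $k\succ u$ and $v\le R_u+L+2\log L$, then $v+2\le(1+3\eta)(L+R_u)$. By \eqref{eq:scalar1}, $\nu_k/(L+R_u)\le(1+3\eta)\theta_1n_k$.

If $k\succ u$ and $v>R_u+L+2\log L$, then $g_k\ge\mu L^2e^{R_u}g_u\ge\mu L^2\beta$. Also $\theta_2\ge\mu/8$, as one sees by evaluating $\theta_2$ at $v=L+2\log L\le2L$. Hence $\theta_2n_u\ge q_*\mu^2L^2\beta/8\ge q_*\nu_k/8$, and $\nu_k/(L+R_u)\le8\theta_2n_u/(q_*L)$.

Each edge occurs once in the first case and once in one of the other two. Only the second case uses $I^+$. Summing proves \eqref{eq:hardy}.
\end{proof}

\subsection{The pointwise bound}
\begin{proof}[Proof of \eqref{eq:pointwise}]
Let $m=m(\rho)$ and $z=\min\{g,m\}$. Every vertex is within two steps of a vertex where $g\ge m$. Thus the last condition in \eqref{eq:admissible} holds with $P=\min\{1,q_*\}^2m$. Whenever $dm\le\mu^2L^2\beta$, Lemma~\ref{lem:hardy} therefore gives
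\[
 m\N\le C_1(I+L^2Y),\qquad C_1=C_1(d,q_*).
\]
Choose
\[
 \mu=\lambda+\max\{\mu_0,e^{20C_1d}\},\qquad\beta=\frac m{20C_1\mu^2L}.
\]
Then $dm\le\mu^2L^2\beta$. With $\varepsilon=1/4$, the last term in \eqref{eq:threshold} has size at most
\[
 5L\lambda^2\beta\,\N\le\frac{\lambda^2}{4\mu^2}(I+L^2Y)\le\frac14I+\frac\lambda4A.
\]
Consequently $2B\ge[\lambda\log\beta-C(1+\lambda)]A$. Since $\mu\le C(2+\lambda)$, this is \eqref{eq:pointwise}.
\end{proof}

\subsection{The sharp form for strong reaction}
\begin{proposition}[Sharp lower estimate]\label{prop:sharp}
There is $C_2=C_2(d,q_*)$ with the following property. Let $\lambda$ be sufficiently large and take $\mu=\lambda$. Then there is $\alpha=\alpha(\lambda,d,q_*)>0$ such that, for every state and every admissible pair,
\begin{equation}\label{eq:sharp}
 2B\ge\lambda(\log\beta+3-\eta)A+\alpha\bigl[P-(1+C_2\eta)\lambda^2L\beta\bigr]\N.
\end{equation}
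\end{proposition}
\begin{proof}
Take $\varepsilon=C_0/L$ in \eqref{eq:threshold}, and put $\alpha=(1-\varepsilon)/(1+C_0\eta)$. By \eqref{eq:hardy},
\[
 (1-\varepsilon)I^++\varepsilon I^-\ge\alpha P\N-C_0L^2Y.
\]
For a suitable $C_2$ we have $(1+6\varepsilon)(L+3)\le\alpha(1+C_2\eta)L$. The remaining errors are $CL(1+\lambda^{2/3})A+C_0L^2Y$, which is at most $\lambda\eta A$ for large $\lambda$.
\end{proof}

\section{Diameter at most two and the test states}\label{sec:tests}

\subsection{Lower bounds}
\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}(2)]
Let $\lambda$ be large, and take $\mu=\lambda$, so that $L=\log\lambda$. Fix a state and let $y$ maximize $g$. Then $g_y\ge1$.

\emph{Diameter two.} Take $z=e_y$, $P=p_*$, and $\beta=p_*/[(1+C_2\eta)\lambda^2L]$. For large $\lambda$ we have $Qz\le d\le\lambda^2L^2\beta$. If $\dist(u,y)=2$, then $(Q^2z)_u\ge p_*$. Otherwise $L(n_u+g_u)\ge L\min\{1,q_*\}\ge p_*$. The pair is thus admissible. Now \eqref{eq:sharp} gives $2\kappa_\lambda\ge\lambda(\log\beta+3-\eta)$, as required.

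\emph{Diameter one.} Here $p_*=q_*$, and we return to \eqref{eq:base}. Put
\[
 \varepsilon=\frac1L,\qquad L'=L+2\log L,\qquad\beta_0=\frac{(1-\varepsilon)q_*}{\lambda(L'+1)},\qquad\beta=g_y\beta_0.
\]
For large $\lambda$, we have $\beta_0<1/e$ and $\log(1/\beta_0)+2\le L'$. Vertices with $r_j\le-1$ make a nonnegative contribution to \eqref{eq:base}. Consider a vertex $j$ with $r=r_j>-1$. Then $y\succ j$, and $v+2\le L'+r$ on every edge $i\succ j$. Since $(1+r)e^{-r}\le1$ and $r(1+r)e^{-r}\le1$,
\begin{equation}\label{eq:complete}
 \frac{(1-\varepsilon)q_*g_y}{g_j(L'+r)}=\lambda\frac{(L'+1)e^r}{L'+r}\ge\lambda(1+r).
\end{equation}
Combining \eqref{eq:complete} with $n_j\ge q_*g_y$ and the second inequality in \eqref{eq:scalar2} gives $(1-\varepsilon)I_j^-\ge\lambda(1+r)X_j$.

Now keep only the edge $y\succ j$ in $X_j$, and use \eqref{eq:complete} with the first inequality in \eqref{eq:scalar2}:
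\begin{align*}
 (1-\varepsilon)I_j^--\lambda rX_j\ge\lambda X_j
 &\ge\lambda^2(1+r)\pi_jg_j\frac{(\psi_j-\psi_y)^2}{1-\varepsilon}\\
 &\ge\lambda^2(1+r)Y_j-\varepsilon^{-1}\lambda^2\beta\pi_j\psi_y^2.
\end{align*}
The last step uses $(\psi_j-\psi_y)^2/(1-\varepsilon)\ge\psi_j^2-\psi_y^2/\varepsilon$ and $(1+r)g_j\le\beta$. The errors add up to at most $\lambda^2\beta_0Y/(\varepsilon\pi_y)\le CA$. Since $\beta\ge\beta_0$, inequality \eqref{eq:base} yields
\[
 2\kappa_\lambda\ge\lambda(\log\beta_0+3)-CL\lambda^{2/3}.
\]
This is the required bound, because $\log\beta_0=\log(p_*/(\lambda L))+O(\eta)$.
\end{proof}

\subsection{Potentials supported at one vertex}
It is convenient to describe a state by a positive vector $G$ proportional to $f$. Then
\begin{equation}\label{eq:ell-G}
 \ell_u=\log G_u-\sum_i\rho_i\log G_i.
\end{equation}

\begin{lemma}[One-vertex quotient]\label{lem:site}
Let $\lambda>0$. Suppose that $\rho_u\le1/2$ and that $G_k\ge G_u$ for all neighbors $k$ of $u$. Evaluate $\theta,\theta_1,\theta_2$ at $(G_k,G_u)$, and put
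\[
 x=\sum_kq_{uk}\theta,\qquad J=\sum_kq_{uk}\bigl[\theta_1(QG)_k+\theta_2(QG)_u\bigr],\qquad
 \Xi=\frac{J+\lambda x}{x+\lambda G_u(1-\rho_u)}.
\]
Then
\begin{equation}\label{eq:site}
 \frac{2\B(\rho,e_u)}{\A(\rho,e_u)}=\lambda(\ell_u+2)+\Xi+O\bigl(1+\lambda\rho_u(1+|\ell_u|)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
The quotient $\Xi$ is unchanged when $G$ is rescaled, so take $G=g$. Orient the edges at $u$ toward $u$. We have $\psi=e_u-\rho_u\one$, and therefore
\[
 X=X_u=\pi_ux,\qquad Y=\pi_ug_u(1-\rho_u),\qquad I=\pi_uJ,\qquad|T|\le CX.
\]
The sum over edges in \eqref{eq:hessian} equals $\pi_u[2\rho_u(\Delta g)_u+d_ug_u]$. Here $0\le(\Delta g)_u\le x(C+|\ell_u|)$, by $a-b=v\theta$ and \eqref{eq:g-basic}. Finally, $\sum_j\rho_j\ell_j=0$ gives
\[
 \sum_j(\ell_j+2)Y_j=(\ell_u+2)Y-\pi_ug_u\rho_u\ell_u.
\]
Insert these expressions in \eqref{eq:hessian} and divide by $A=X+\lambda Y$.
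\end{proof}

\begin{proof}[Proof of the second assertion of Theorem~\ref{thm:pointwise}]
Let $u$ have distance at least three from $\supp\rho^*$. Take $G=\rho^*/\pi$ on the support and $G=\varepsilon$ elsewhere, and let $\varepsilon\downarrow0$. Then $\rho\to\rho^*$. For small $\varepsilon$, the vector $G$ takes its minimum value throughout the two-step ball around $u$. Hence $m(\rho)=g_u\to0$, and $\Xi$ is bounded. By \eqref{eq:site}, $\kappa_\lambda(\rho)\le\frac\lambda2\log m(\rho)+C_\lambda$. The reverse inequality is \eqref{eq:pointwise}.
\end{proof}

\subsection{Matching upper bounds}\label{sec:family}
Fix $u,y$ attaining the minimum in \eqref{eq:pstar}. When $D\ge2$ we use the following three-level family. For $\lambda,t>0$ put
\[
 \mu=\max\{\lambda,e\},\qquad L=\log\mu,\qquad p_t=\frac{p_*t^{D-2}}{(D-1)!},\qquad b=\frac{p_t}{\mu^2L},
\]
and define
\begin{equation}\label{eq:family}
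 G_y=1,\qquad G_u=b,\qquad G_i=\mu b\quad(i\ne u,y).
\end{equation}
On each edge at $u$ we have $\theta\le\mu b/L$, $\theta_1\le1/L$, and $\theta_2\le\mu/L^2$. Thus $x\le d\mu b/L$ and $J\le(Q^2G)_u/L+d^2\mu^2b/L^2$. It follows that
\begin{equation}\label{eq:Xi}
 \Xi\le\frac{\mu^2}{\lambda(1-\rho_u)}\left[\frac{(Q^2G)_u}{p_t}+\frac CL\right].
\end{equation}
This calculation uses only the values of $G$ at $u$ and its neighbors.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(2)]
Let $\lambda$ be large. If $D=2$, use \eqref{eq:family}, where now $p_t=p_*$. We have $(Q^2G)_u\le p_*+d^2\lambda b$ and $\rho_u=O(b)$, so $\Xi\le\lambda(1+C/L)$. By \eqref{eq:ell-G}, $\ell_u=\log b+O(1/\lambda)$. Lemma~\ref{lem:site} gives $2\kappa_\lambda\le\lambda(\log b+3+C/L)$, with $b=p_*/(\lambda^2L)$.

If $D=1$, put $b=p_*/(\lambda L)$, $G_y=1$, and $G_i=b$ for all $i\ne y$. Since $\log(1/b)=L(1+O(\eta))$,
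\begin{align*}
 x&=p_*\theta(1,b)+O(b)=\lambda b\,(1+O(\eta)),\\
 J&=p_*\theta_2(1,b)\,(p_*+O(b))+O(1)=\lambda^2b\,(1+O(\eta)).
\end{align*}
Hence $\Xi=\lambda(1+O(\eta))$. Also $\ell_u=\log b+O(1/\lambda)$, and Lemma~\ref{lem:site} gives $2\kappa_\lambda\le\lambda(\log b+3+O(\eta))$.
\end{proof}

\section{Expansion of the flow for arbitrary diameter}\label{sec:dynamic}

Throughout this section $\lambda>0$ and $\tau=t\log(1/t)$.

\subsection{Integrating the pointwise bound}
Consider any trajectory, and let $y$ maximize $g(0)$. Every vertex is within two steps of a vertex whose distance from $y$ is at most $(D-2)_+$. By \eqref{eq:spread}, $m(\rho_s)\ge C_\lambda^{-1}s^{(D-2)_+}$ for $0<s\le1$. Inserting \eqref{eq:pointwise} in \eqref{eq:norm} gives
\begin{equation}\label{eq:crude}
 \log\Lip(S_t)\le\frac\lambda2(D-2)_+\,\tau+C_\lambda t\qquad(0<t\le1).
\end{equation}
This is the upper bound in Theorem~\ref{thm:main}(1). For $D\le2$, the lower bound follows from $\|S_t'(\pi)\|=e^{-(\gamma+\lambda)t}$. From now on assume $D\ge3$.

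\subsection{An expanding trajectory}
\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}(1) and (3)]
Fix $\lambda$ and let $t\downarrow0$. Start the flow at the state \eqref{eq:family}, and note that $b$ is a constant multiple of $t^{D-2}$. Let $G(s)$ be the constant multiple of $f(s)$ with $G(0)=G$. All estimates below are uniform for $0\le s\le t$.

\emph{The trajectory.} By Lemma~\ref{lem:flow}, $\|\ell(s)\|_\infty\le\log(1/b)=O_\lambda(\log(1/t))$. Since $\dot G_i=(QG)_i-(d_i+\lambda\ell_i)G_i$, comparison gives, coordinatewise,
\[
 G(s)=(1+O_\lambda(\tau))\,e^{sQ}G.
\]
We have $G\le e_y+\mu b\one$. The vertex $u$ and its neighbors have distance at least $D-1$ from $y$. At each of these vertices $k$, it follows that $G_k(s)=G_k(1+O_\lambda(\tau))$. Moreover,
\[
 (Q^2G(s))_u\le p_*\frac{s^{D-2}}{(D-2)!}+C\mu b+O_\lambda(\tau p_t).
\]
The first term on the right has mean $p_t$ over $[0,t]$, and $\mu b\le p_t/L$. Also $G_y(s)=1+O_\lambda(\tau)$ and $G_i(s)=O_\lambda(t)$ for $i\ne y$. Thus $\ell_u(s)=\log b+o(1)$ by \eqref{eq:ell-G}. Inequality \eqref{eq:Xi} holds for $G(s)$ up to a factor $1+O_\lambda(\tau)$. Lemma~\ref{lem:site} now yields
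\begin{equation}\label{eq:average}
 \frac1t\int_0^t\frac{2\B(\rho_s,e_u)}{\A(\rho_s,e_u)}\dd s
 \le\lambda(\log b+2)+\frac{\mu^2}\lambda\Bigl(1+\frac CL\Bigr)+C+o(1).
\end{equation}

\emph{The tangent vector.} Let $\sigma_0=K_\lambda(\rho_0)e_u$ and $\sigma_s=S_s'(\rho_0)\sigma_0$. Write $\A_s=\A(\rho_s,e_u)$, so that $\A_s\ge b/C_\lambda$. By Cauchy--Schwarz,
\[
 |\sigma_s|_{\rho_s}\ge e_u^T\sigma_s/\A_s^{1/2},
\]
with equality at $s=0$.

By \eqref{eq:Fprime}, the matrix $F'(\rho_s)$ has Euclidean norm $O_\lambda(\log(1/t))$. Since $\sigma_0=O_\lambda(b)$, we get $\sigma_s=\sigma_0+O_\lambda(\tau b)$. The estimates on the trajectory also give $K_\lambda(\rho_s)e_u=\sigma_0+O_\lambda(\tau b)$. Hence $\sigma_s=K_\lambda(\rho_s)e_u+O_\lambda(\tau b)$. Using \eqref{eq:B-general},
\[
 \frac{\mathrm d}{\mathrm ds}\log\frac{e_u^T\sigma_s}{\A_s^{1/2}}
 =-\frac{e_u^TF'[\sigma_s]}{e_u^T\sigma_s}+\frac{e_u^TK_\lambda'[F]e_u}{2\A_s}
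 =-\frac{\B(\rho_s,e_u)}{\A_s}+O_\lambda\Bigl(\tau\log\frac1t\Bigr).
\]
The error tends to zero. Integrating and applying \eqref{eq:average}, we obtain
\[
 \frac2t\log\Lip(S_t)\ge\lambda\Bigl(\log\frac1b-2\Bigr)-\frac{\mu^2}\lambda\Bigl(1+\frac CL\Bigr)-C-o(1).
\]
For fixed $\lambda$, the right side is $\lambda(D-2)\log(1/t)+O_\lambda(1)$, which completes the proof of (1). For large $\lambda$ we have $\mu=\lambda$, and the right side is at least $\lambda(\log(1/b)-3-C/L)$ once $t$ is small. This is the lower bound in (3).
\end{proof}

\subsection{Averaging the inflow}
Integrating the best pointwise bound would produce the mean of $\log s^{D-2}$. The expansion in (3) contains the logarithm of the mean of $s^{D-2}$ instead. To obtain it, we keep the threshold fixed over the whole time interval.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}(3)]
Let $\lambda$ be large, take $\mu=\lambda$, and let $t$ be small in terms of $\lambda$. Consider any trajectory, and let $y$ maximize $g(0)$. For $0\le s\le t$ put
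\[
 z(s)=e^{-\Lambda t}\frac{s^{D-2}}{(D-2)!}Q^{D-2}e_y,\qquad P(s)=e^{-\Lambda t}p_*\frac{s^{D-2}}{(D-2)!}.
\]
The mean of $P$ over $[0,t]$ is $\overline P=e^{-\Lambda t}p_t$. Set
\[
 \beta=\frac{(1-\eta)\overline P}{(1+C_2\eta)\lambda^2L},\qquad\Theta=\lambda(\log\beta+3-\eta).
\]

\emph{Admissibility.} By \eqref{eq:spread}, $z(s)\le g(s)$. Also $Qz(s)\le C\overline P\le\lambda^2L^2\beta$ for large $\lambda$. If $\dist(u,y)=D$, then $(Q^2z(s))_u\ge P(s)$. If $\dist(u,y)<D$, then $u$ or one of its neighbors lies within $D-2$ steps of $y$. In that case \eqref{eq:spread} gives $n_u(s)+g_u(s)\ge P(s)/C$, with $C$ independent of $\lambda$. Hence $(\beta,P(s))$ is admissible at $\rho_s$ for large $\lambda$.

Let $\phi_s$ be a nonconstant solution of $\dot\phi_s=\chi_s$, and write $\A_s=\A(\rho_s,\phi_s)$. Lemma~\ref{lem:lip} and Proposition~\ref{prop:sharp} give
\begin{equation}\label{eq:differential}
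 \frac{\mathrm d}{\mathrm ds}\bigl(e^{-\Theta s}\A_s\bigr)\ge
 \alpha\,e^{H(\rho_s)-\Theta s}\bigl[P(s)-(1-\eta)\overline P\bigr]\sum_u\frac{\pi_u\psi_u(s)^2}{L+R_u(s)}.
\end{equation}

\emph{Freezing the slow factors.} The velocity $\dot\rho$ is bounded by $C_\lambda$. We have $\dot H=\ell^T\dot\rho$ and $\dot\psi=\chi-(\rho^T\chi+\dot\rho^T\psi)\one$. Therefore
\[
 |\dot H|\le C_\lambda\|\ell\|_\infty,\qquad\|\dot\psi\|_\infty\le C_\lambda(1+\|\ell\|_\infty)\|\psi\|_\infty.
\]
Lemma~\ref{lem:flow} gives $\int_0^t\|\ell\|_\infty\dd s=O_\lambda(\tau)$, uniformly in the initial state. Since also $\Theta t=O_\lambda(\tau)$,
\[
 e^{H(\rho_s)-\Theta s}=e^{H(\rho_0)}(1+O_\lambda(\tau)),\qquad
 \|\psi(s)-\psi(t)\|_\infty\le C_\lambda\tau\|\psi(t)\|_\infty.
\]
By the monotonicity in Lemma~\ref{lem:flow}, the function $\overline R_u(s)=R_u(s)+\Lambda(t-s)$ is nonincreasing. It differs from $R_u(s)$ by at most $\Lambda t$. As $P(s)\le(D-1)\overline P$, integrating \eqref{eq:differential} yields
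\begin{equation}\label{eq:integrated}
 \frac{e^{-\Theta t}\A_t-\A_0}{\alpha\,e^{H(\rho_0)}}\ge
 \sum_u\pi_u\psi_u(t)^2\int_0^t\frac{P(s)-(1-\eta)\overline P}{L+\overline R_u(s)}\dd s
 -C_\lambda t\tau\overline P\,\|\psi(t)\|_\infty^2.
\end{equation}

\emph{Monotonicity.} Both $P$ and $1/(L+\overline R_u)$ are nondecreasing. By Chebyshev's integral inequality, the integral in \eqref{eq:integrated} is at least
\[
 \eta\overline P\int_0^t\frac{\mathrm ds}{L+\overline R_u(s)}
 \ge\frac{\eta\overline P\,t/2}{L+\overline R_u(t/2)}\ge\frac{\overline P\,t}{C_\lambda\log(1/t)}.
\]
The last step uses $\beta\le1$, which gives $R_u\le\|\ell\|_\infty$, together with Lemma~\ref{lem:flow}. Since $\tau\log(1/t)\to0$, the right side of \eqref{eq:integrated} is nonnegative for $t\le t_\lambda$, whatever the trajectory and the potential. By \eqref{eq:norm}, $\Lip(S_t)^2\le e^{-\Theta t}$. Finally,
\[
 -\frac\Theta\lambda=\log\frac{\lambda^2L}{p_t}-3+O(\eta)+\Lambda t.
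\]
Decreasing $t_\lambda$ so that $\Lambda t_\lambda\le\eta$ completes the proof.
\end{proof}

\section{The closed simplex}\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
\emph{Completion.} The operator $K_\lambda$ is bounded on $\Pplus$, and it dominates $\lambda(\diag\rho-\rho\rho^T)$. Comparison with the Euclidean and Fisher--Rao distances gives
\[
 C_\lambda^{-1}\|\rho-\rho'\|_2\le\W(\rho,\rho')\le2\lambda^{-1/2}\arccos\sum_i\sqrt{\rho_i\rho_i'}.
\]
The completion is therefore $\Pbar$ with its usual topology. It is a compact length space, and hence geodesic.

By \eqref{eq:crude} and the semigroup property, each $S_t$ is Lipschitz. It extends to $\Pbar$ with the same constant. The vector field $F$ is continuous on $\Pbar$, so the extended trajectories still solve \eqref{eq:flow}. They form a continuous semigroup along which $H$ is nonincreasing.

\emph{Long times.} By Lemma~\ref{lem:flow}, $\osc\ell(s)\le C_\lambda e^{-\lambda s}$ for $s\ge1$, uniformly over $\Pplus$. These states lie in a fixed compact subset of $\Pplus$. On that set $\kappa_\lambda(\rho)$ is Lipschitz, being the smallest eigenvalue of a smooth symmetric pencil. Thus
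\[
 \kappa_\lambda(\rho_s)\ge\gamma+\lambda-C_\lambda e^{-\lambda s}\qquad(s\ge1).
\]
Together with \eqref{eq:crude} and Lemma~\ref{lem:lip}, this proves \eqref{eq:longtime}.

\emph{(a) implies (b).} We use the deformation of Daneri and Savar\'e \cite[Section~2]{DS}. Let $(\omega_s)_{0\le s\le1}$ be a smooth curve in $\Pplus$ from $\rho'$ to $\rho$, and put $\omega_s^r=S_{sr}\omega_s$. Then $\partial_r\omega=-s\,\mathrm{grad}\,H$, so
\[
 \tfrac12\partial_r|\partial_s\omega|^2
 =-\partial_sH(\omega)-s\Hess H[\partial_s\omega,\partial_s\omega]
 \le-\partial_sH(\omega)-\kappa s|\partial_s\omega|^2.
\]
Multiply by $e^{2\kappa sr}$ and integrate over $0\le s\le1$ and $0\le r\le t\le1$. Integrating by parts in $s$, and using that $H$ is bounded, we get
\[
 \frac12\int_0^1e^{2\kappa st}|\partial_s\omega_s^t|^2\dd s-\frac12\int_0^1|\partial_s\omega_s|^2\dd s
 \le\int_0^t\bigl[H(\rho')-H(S_r\rho)\bigr]\dd r+O(t^2).
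\]
The implied constant depends only on $\kappa$ and $\max H$. By Cauchy--Schwarz, the first integral is at least $\W^2(S_t\rho,\rho')/\int_0^1e^{-2\kappa st}\dd s$. Take the infimum over curves. Since $\W$ is bounded,
\[
 \frac{1+\kappa t}2\W^2(S_t\rho,\rho')-\frac12\W^2(\rho,\rho')
 \le\int_0^t\bigl[H(\rho')-H(S_r\rho)\bigr]\dd r+O(t^2),
\]
uniformly in $\rho$ and $\rho'$. By continuity this extends to $\Pbar$. Dividing by $t$ gives (b) at time zero, and the semigroup property gives it at all times.

\emph{(b) implies (c).} We apply \cite[Theorem~3.2]{DS}. It concerns a finite, lower semicontinuous functional, bounded below on a metric space, and a continuous semigroup along which the functional does not increase. If the semigroup satisfies the inequality in (b), then the functional is $\kappa$-convex along every constant-speed geodesic. All the hypotheses have been verified above.

\emph{(c) implies (a).} Sufficiently short Riemannian geodesics in $\Pplus$ minimize $\W$. Differentiating $H$ twice along them gives $\B\ge\kappa\A$.
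\end{proof}

\section{Examples and further questions}\label{sec:examples}

\subsection{Graph families}
Table~\ref{tab:families} lists the two invariants in Theorem~\ref{thm:main} when every edge has the same rate $q$. The case of two vertices can also be read off from the explicit two-state formula in \cite[Section~9]{ZZ}, which gives the same constant $3$.

\begin{table}[htbp]
\centering
\caption{Diameter and diametral path weight.}\label{tab:families}
\begin{tabular}{@{}lll@{}}
\toprule
Graph & $D$ & $p_*$\\
\midrule
Complete graph & $1$ & $q$\\
$K_{k,l}$ with $k\le l$ and $l\ge2$ & $2$ & $kq^2$\\
Path with $k$ edges & $k$ & $q^k$\\
Hypercube of dimension $k$ & $k$ & $k!\,q^k$\\
\bottomrule
\end{tabular}
\end{table}

For the four-cycle, for example,
\[
 \kappa_\lambda=-\lambda\log\lambda-\tfrac\lambda2\log\log\lambda+\tfrac\lambda2\bigl(3+\log(2q^2)\bigr)+o(\lambda).
\]
On every chain the curvature is negative for all large $\lambda$. When $D\le2$ we even have $\kappa_\lambda/\lambda\to-\infty$, so the Lipschitz constant in \cite[Theorem~1.2]{ZZ} cannot be uniform on $[0,\infty)$. By \eqref{eq:longtime}, the long-time contraction rate is nevertheless exactly $\gamma+\lambda$.

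\subsection{What remains open}
Our constants are exact in the limit of strong reaction. They do not locate the first zero of $\kappa_\lambda$, and the question raised in \cite{ZZ} for the four-cycle remains open. For fixed $\lambda$ and $D\ge3$, Theorem~\ref{thm:main} shows that
\[
 \frac1t\log\Lip(S_t)-\frac\lambda2(D-2)\log\frac1t
\]
stays bounded as $t\downarrow0$. For large $\lambda$ it determines all limit points up to an error $O(\lambda\log\log\lambda/\log\lambda)$. We have not proved that the limit exists.

\end{document}
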